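\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newcommand{\Deff}{\Delta_{\text{\it efficiency}}}
\newcommand{\Denv}{\Delta_{\text{\it EF}}}
\newcommand{\Dprop}{\Delta_{\text{\it prop}}}
\newcommand{\Envy}{\textsc{Envy}}
\newcommand{\conf}{\textsc{Conf}}
\newcommand{\GH}{\textsc{Guarded-Hope}\xspace}
\newcommand{\Exp}[1]{\mathbb{E}[#1]}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Xl}{\underline{X}}
\newcommand{\Xu}{\overline{X}}
\newcommand{\nb}{\overline{n}}

\newtheorem{informaltheorem}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Sequential Fair Allocation:\\ A Short Proof of the Envy-Efficiency Tradeoff}
\author{Claude}
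\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a fixed stock of divisible resources that must be shared among random numbers of individuals over $T$ rounds. Sinclair, Jain, Banerjee and Yu showed that holding envy below $L_T$ forces waste of order $\min\{\sqrt T,1/L_T\}$, and that their algorithm \GH attains this rate up to logarithms. We give a short proof of their whole characterization, including the upper bound for multiple resources and types. The three lower bounds follow from one inequality, which says that an algorithm with little envy and little waste has predicted future demand. The upper bound on waste follows from the budget balance at a single round, with no need to estimate when that round occurs. The same arguments remove the logarithmic factors in $T$, at any fixed confidence level.
\end{abstract}

\section{Introduction}

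A food bank loads a truck with $B$ units of food and visits $T$ sites. At site $t$ it finds $N_t$ people, and it must fix their ration $X_t$ before learning the turnout at later sites. In hindsight the fair ration is $B/N$, where $N=\sum_t N_t$: nobody envies anybody, and nothing is left over.

Online, these two goals conflict. A constant ration that is safe against high turnout leaves about $\sqrt T$ units on the truck. Varying the ration uses up more of the stock, but it creates envy. Sinclair, Jain, Banerjee and Yu~\cite{SJBY} determined how much waste can be saved for a given amount of envy. The purpose of this paper is to prove their theorem more simply.

\subsection{Overview of our Contributions}

The theorem concerns three quantities (Definition~\ref{def:metrics}). The \emph{counterfactual envy} $\Denv$ is the largest gap between an individual's utility and their utility under the fair allocation in hindsight. The \emph{hindsight envy} $\Envy$ is the most anyone would gain by taking another's bundle. The \emph{waste} $\Deff$ is the stock that remains at the end.

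\begin{informaltheorem}[\cite{SJBY}; full versions are Theorems~\ref{thm:stat}, \ref{thm:tradeoff}, \ref{thm:upper} and Corollary~\ref{cor:rates}]
\label{thm:informal}
Let $\lesssim$ and $\gtrsim$ hide instance constants, logarithms and lower-order terms.
\begin{enumerate}
\item[1.] Every online algorithm has $\Denv\gtrsim 1/\sqrt T$.
\item[2a.] Every online algorithm with $\Denv\le L_T=o(1)$ has $\Deff\gtrsim\min\{\sqrt T,1/L_T\}$.
\item[2b.] Every online algorithm with $\Envy\le L_T=o(1)$ has $\Deff\gtrsim\min\{\sqrt T,1/L_T\}$.
\item[3.] With probability at least $1-\delta$, \GH run with target $L_T$ satisfies
\[
\Envy\le L_T,\qquad \Denv\lesssim\max\{1/\sqrt T,L_T\},\qquad \Deff\lesssim\min\{\sqrt T,1/L_T\}.
\]
\end{enumerate}
\end{informaltheorem}

The proof is shortened in three places. Statement numbers for \cite{SJBY} refer to its arXiv version.

\medskip\noindent\textbf{One lower bound in place of three.}
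In \cite{SJBY}, parts 1 and 2a have separate anti-concentration proofs. The second one confines the allocations using Hoeffding's inequality and then combines four events. Part 2b is derived from 2a through a comparison lemma and a quadratic inequality. We instead compare all rations with the algorithm's own first ration $X_1$. If envy and waste are both small, then the budget held with $m$ rounds to go, divided by $X_1$, accurately predicts the number of people still to come. That number fluctuates by $\sqrt m$, so
\[
\Deff+m\cdot\Envy\gtrsim\sqrt m .
\]
Parts 1, 2a and 2b follow by choosing $m$.

\medskip\noindent\textbf{No switching-time lemma.}
The longest step in the original upper bound \cite[Lemma 7.3]{SJBY} shows by contradiction that the last round in which \GH gives its smaller ration lies within about $L_T^{-2}$ rounds of the end. This step can be deleted. If $m$ rounds follow that round, the algorithm then holds a safety stock of about $\sqrt m$, and it goes on to give away about $L_Tm$ of it. Hence
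\[
\Deff\lesssim\max_{0\le m\le T}\big(\sqrt m-L_Tm\big)\le\min\{\sqrt T,1/L_T\}.
\]
The negative term appears in the calculation of \cite{SJBY} but is discarded there. Keeping it makes the value of $m$ irrelevant.

\medskip\noindent\textbf{No price estimates.}
For multiple resources, \cite{SJBY} uses the invariants of a market-equilibrium algorithm, lower bounds on prices, and two-sided bounds on the distance between the two rations. We compare utilities multiplicatively. This needs only a known monotonicity property, which we prove in one paragraph.

\medskip
No result of \cite{SJBY} is used. The outside tools for Informal Theorem~\ref{thm:informal} are the KKT conditions, Hoeffding's inequality and the Berry--Esseen theorem. Each is applied once, and the original proof also needs all three.

\section{Related Work}

\noindent\textbf{Sequential Fair Allocation}: The model, the algorithm and the theorem are due to \cite{SJBY}. So are several ideas that we retain: applying Berry--Esseen to the last $L_T^{-2}$ rounds, the induction showing that the budget never runs out, and measuring waste from the last round with the smaller ration. Banerjee, Hssaine and Sinclair~\cite{BHS} extend the tradeoff to a single perishable resource. Onyeze et al.~\cite{OSHB} study replenished inventory, where the tradeoff takes a different form. We know of no proof of the full theorem other than that of \cite{SJBY}.

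\smallskip\noindent\textbf{Market Equilibria}: The offline benchmark comes from Eisenberg and Gale~\cite{EG} and Varian~\cite{Varian}. Its monotonicity in the population is known as competition monotonicity~\cite{JV} or population monotonicity~\cite{SS}, and \cite{SJBY} derives it from the algorithm of Devanur et al.~\cite{DPSV}. Our proof is a version of the classical extreme-ratio argument for gross substitutes~\cite{ABH}. We claim no novelty for it.

\smallskip\noindent\textbf{Time-Uniform Concentration}: The remark that removes logarithms from the upper bound uses a line-crossing inequality of Blackwell~\cite{Blackwell}. Howard et al.~\cite{HRMS} give a general treatment of such inequalities.

\section{Preliminaries}

\subsection{Model and Assumptions}

There are $T\ge2$ rounds, $K$ divisible resources with budgets $B_k>0$, and a finite set $\Theta$ of types. Type $\theta$ has utility $u(x,\theta)=\langle w_\theta,x\rangle$, where $w_\theta\in\mathbb R_+^K$. Each type values some resource, and each resource is valued by some type. (A resource that nobody values can be given away in round 1.)

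In round $t$ the algorithm sees the number $N_{t,\theta}$ of arrivals of each type and gives each of them a bundle $X_{t,\theta}\in\mathbb R_+^K$, without exceeding the budgets. It knows the arrival distribution and may use independent randomness. We write $B^{alg}_t$ for the budget left at the start of round $t$. We also write $N_{>t,\theta}=\sum_{t'>t}N_{t',\theta}$, $N_\theta=N_{>0,\theta}$ and $N=\sum_\theta N_\theta$.

\smallskip\noindent\textbf{Assumptions}: As in \cite{SJBY}, the $N_{t,\theta}$ are independent but need not be identically distributed. They satisfy
\[
N_{t,\theta}\ge1,\qquad \Exp{N_{t,\theta}}\le\mu,\qquad |N_{t,\theta}-\Exp{N_{t,\theta}}|\le\rho,\qquad \mathrm{Var}[N_{t,\theta}]\ge\sigma^2>0 .
\]

\noindent\textbf{Additional Notation}: Put
\[
M=\mu+\rho,\qquad b=\frac1T\sum_kB_k,\qquad U=b\max_{\theta,k}w_{\theta,k}.
\]
Then $1\le N_{t,\theta}\le M$ and $\sigma\le M$. Asymptotic notation treats $b$ as a constant, but the explicit bounds hold for every budget. The standard normal distribution function is $\Phi$.

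\subsection{Fairness in Offline Allocations}

For a population vector $n\in\mathbb R_{>0}^\Theta$, let $x(n)$ be a solution of the Eisenberg--Gale program
\begin{equation}\label{eq:eg}
\max_{x\ge0}\ \sum_\theta n_\theta\log u(x_\theta,\theta)\qquad\text{s.t.}\qquad\sum_\theta n_\theta x_\theta\le B .
\end{equation}
Write $x=x(n)$ and $u_\theta=u_\theta(n)=u(x_\theta,\theta)>0$. The constraints are linear, so the KKT conditions give prices $p\ge0$ with
\begin{equation}\label{eq:kkt}
w_{\theta,k}\le u_\theta\,p_k,\qquad\text{with equality if }x_{\theta,k}>0 .
\end{equation}
Every price is therefore positive, and
\begin{equation}\label{eq:clear}
\sum_\theta n_\theta x_\theta=B,\qquad \langle p,x_\theta\rangle=1\quad\text{for all }\theta .
\end{equation}
The first identity is complementary slackness. For the second, multiply \eqref{eq:kkt} by $x_{\theta,k}$ and sum over $k$.

By \eqref{eq:kkt}, a bundle of price 1 is worth at most $u_\theta$ to type $\theta$. By \eqref{eq:clear}, every $x_{\theta'}$ has price 1, and so does the equal share $B/\sum_{\theta'}n_{\theta'}$. Thus $x(n)$ is \emph{envy-free} and \emph{proportional}.

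\subsection{Approximate Fairness in Online Allocations}

\begin{definition}[\cite{SJBY}]\label{def:metrics}
Let $u^{opt}_\theta$ be the utility of type $\theta$ in \eqref{eq:eg} for the realized population $(N_\theta)_{\theta\in\Theta}$. Define
\begin{align*}
\Denv&=\max_{t,\theta}\big|u(X_{t,\theta},\theta)-u^{opt}_\theta\big|, &
\Envy&=\max_{t,t',\theta,\theta'}\big(u(X_{t',\theta'},\theta)-u(X_{t,\theta},\theta)\big),\\
\Deff&=\sum_kB^{alg}_{T+1,k}, &
\Dprop&=\max_{t,\theta}\big(u(B/N,\theta)-u(X_{t,\theta},\theta)\big).
\end{align*}
\end{definition}

\section{Uncertainty Principles}\label{sec:lower}

This section proves parts 1, 2a and 2b. As in \cite{SJBY}, the lower bounds are for one resource and one type with $u(x)=x$, and they hold for every arrival distribution allowed above. Here $\Envy=\max_{t,t'}|X_t-X_{t'}|$, $\Denv=\max_t|X_t-B/N|$ and $\Deff=\sum_tN_t(B/N-X_t)$. Consequently
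\begin{equation}\label{eq:compare}
\Envy\le2\Denv,\qquad \Deff\le MT\Denv .
\end{equation}

The Berry--Esseen theorem, with the constant of \cite{Shevtsova} rounded up to 1, says the following. If $Y_i$ are independent and centered with total variance $v^2>0$, then $|\Pr(\sum_iY_i\le zv)-\Phi(z)|\le v^{-3}\sum_i\Exp{|Y_i|^3}$ for all $z$. When $|Y_i|\le\rho$, the error is at most $\rho/v$. The arrivals in the last $m$ rounds have $v\ge\sigma\sqrt m$, and among intervals of a given length the centered one has the most Gaussian mass. So for all real $y$ and all $z>0$,
\begin{equation}\label{eq:be}
\Pr\big(|N_{>T-m}-y|>z\sigma\sqrt m\big)\ \ge\ q(z,m):=2\Phi(-z)-\frac{2\rho}{\sigma\sqrt m}.
\end{equation}

Set $c=b\sigma/(2M)$. The next lemma turns low envy and low waste into a prediction of $N_{>T-m}$.

\begin{lemma}[Envy and Waste over $m$ Rounds]\label{lem:window}
For every online algorithm, every integer $1\le m<T$ and every $0<z\le\sqrt m$,
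\[
\Pr\big(\Deff+mM\,\Envy>cz\sqrt m\big)\ge q(z,m).
\]
\end{lemma}

\begin{proof}
We have $B^{alg}_{t+1}=\Deff+\sum_{t'>t}N_{t'}X_{t'}$, and each $X_{t'}$ is within $\Envy$ of $X_1$. Hence
\begin{equation}\label{eq:balance}
\big|B^{alg}_{t+1}-X_1N_{>t}\big|\le\Deff+(T-t)M\,\Envy\qquad(0\le t<T).
\end{equation}
Suppose that $\Deff+mM\,\Envy\le cz\sqrt m$. At $t=0$ the right side of \eqref{eq:balance} is at most $(T/m)\,cz\sqrt m\le cT\le B/2$. So $X_1N\ge B/2$, and therefore $X_1\ge b/(2M)=c/\sigma$. Now take $t=T-m$ and divide \eqref{eq:balance} by $X_1$:
\[
\big|N_{>t}-B^{alg}_{t+1}/X_1\big|\le z\sigma\sqrt m .
\]
Since $t\ge1$, the pair $(X_1,B^{alg}_{t+1})$ is fixed by the end of round $t$ and is independent of $N_{>t}$. Conditioning on this pair, \eqref{eq:be} shows that the supposed event has probability at most $1-q(z,m)$.
\end{proof}

Part 1 is the case of the longest window.

\begin{theorem}[Statistical Uncertainty Principle]\label{thm:stat}
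Let $0<z\le\sqrt{T-1}$. With probability at least $q(z,T-1)$, any online algorithm has
\[
\Denv\ge\frac{cz}{5M\sqrt T}.
\]
\end{theorem}

\begin{proof}
Take $m=T-1$ in Lemma~\ref{lem:window}. On its event, \eqref{eq:compare} gives $3MT\Denv>cz\sqrt{T-1}\ge cz\sqrt{T/2}$.
\end{proof}

For parts 2a and 2b, we shorten the window until envy accounts for at most half of the bound.

\begin{theorem}[Both Envy-Efficiency Uncertainty Principles]\label{thm:tradeoff}
Let $0<z\le1$ and $0\le L_T\le cz/(4M)$. Put $h=cz/(4ML_T)\in[1,\infty]$ and $m=\min\{T-1,\lfloor h^2\rfloor\}$. Suppose that, with probability at least $1-\alpha$, an online algorithm has $\Denv\le L_T$ or $\Envy\le L_T$. Then with probability at least $q(z,m)-\alpha$,
\[
\Deff\ge\frac{cz}3\min\Big\{\sqrt T,\ \frac{cz}{4ML_T}\Big\}.
\]
\end{theorem}

\begin{proof}
Either envy bound implies $\Envy\le2L_T$. Since $\sqrt m\le h$, this gives $mM\,\Envy\le cz\sqrt m/2$. If the event of Lemma~\ref{lem:window} also holds, then $\Deff>cz\sqrt m/2$. Finally, $m\ge\frac12\min\{T,h^2\}$ and $2\sqrt2<3$.
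\end{proof}

\noindent\textbf{Comparison with the Original Statements}: Theorem 4.1 of \cite{SJBY} gives $\Denv=\Omega(z/\sqrt T)$ with probability $\Phi(-z)-o(1)$. Theorem~\ref{thm:stat} gives this with probability $2\Phi(-z)-o(1)$. Theorems 4.2 and 4.4 of \cite{SJBY} assume $L_T=o(1)$ and $\alpha<1/8$. They conclude that $\Deff=\Omega(\min\{\sqrt T,1/L_T\}/\sqrt{\log T})$ with probability $1/12-o(1)$. Under those assumptions $m\to\infty$, so Theorem~\ref{thm:tradeoff} with $z=1$ gives probability at least $1/6-o(1)$ and has no logarithm. Smaller $z$ brings the probability arbitrarily close to $1-\alpha$. The instance constants here differ from those printed in \cite{SJBY}, and we have not optimized them.

\smallskip\noindent\textbf{More Resources and Types}: For a hard instance with any $K$ and $\Theta$, let all weights equal 1. Replace bundles and budgets by the sums of their coordinates, let $N_t=\sum_\theta N_{t,\theta}$, and let $X_1$ be the amount given to one fixed type in round 1. Then \eqref{eq:compare}--\eqref{eq:balance} hold with $M$ and $\rho$ multiplied by $|\Theta|$, and both theorems follow as before.

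\section{Sensitivity of the Optimal Fair Allocation}

To bound counterfactual envy we need to know how the benchmark depends on the population. If no type grows by more than a factor $\lambda$, then no utility falls by more than that factor.

\begin{lemma}[Sensitivity of Eisenberg--Gale Utilities]\label{lem:sens}
If $n'_\theta\le\lambda n_\theta$ for all $\theta$, then $u_\theta(n)\le\lambda\,u_\theta(n')$ for all $\theta$.
\end{lemma}

\begin{proof}
Let $(x,p,u)$ and $(x',p',u')$ be the allocations, prices and utilities for $n$ and $n'$. If $x_{\theta,k}>0$ and $x'_{\theta',k}>0$, then \eqref{eq:kkt} gives $u_\theta p_k=w_{\theta,k}\le u'_\theta p'_k$ and $u'_{\theta'}p'_k=w_{\theta',k}\le u_{\theta'}p_k$. That is,
\[
\frac{u_\theta}{u'_\theta}\le\frac{p'_k}{p_k}\le\frac{u_{\theta'}}{u'_{\theta'}} .
\]
Let $r=\max_\theta u_\theta/u'_\theta$, let $A$ be the set of types attaining this maximum, and let $S$ be the set of resources they hold under $x$. By the display, each $k\in S$ has $p'_k\ge rp_k$ and is held under $x'$ only by types in $A$. Thus $A$ spends only on $S$ under $x$, and $S$ is bought only by $A$ under $x'$. By \eqref{eq:clear},
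\[
r\sum_{\theta\in A}n_\theta\le r\sum_{k\in S}p_kB_k\le\sum_{k\in S}p'_kB_k\le\sum_{\theta\in A}n'_\theta\le\lambda\sum_{\theta\in A}n_\theta .
\]
Hence $r\le\lambda$.
\end{proof}

\section{\GH}

We now recall the algorithm of \cite{SJBY}. Its inputs are a gap $\eps\ge0$ and confidence terms $\conf_{t,\theta}\ge0$, chosen to make the following event likely:
\[
\E=\big\{\,|N_{>t,\theta}-\Exp{N_{>t,\theta}}|\le\conf_{t,\theta}\ \text{ for all }0\le t\le T\text{ and }\theta\in\Theta\,\big\}.
\]

\noindent\textbf{Guardrails}: With $\gamma=\max_\theta\conf_{0,\theta}/\Exp{N_\theta}$, form the pessimistic forecasts
\[
\nb_{0,\theta}=(1+\gamma)\Exp{N_\theta},\qquad \nb_{t,\theta}=\Exp{N_{>t,\theta}}+\conf_{t,\theta}\quad(t\ge1).
\]
The lower guardrail is $\Xl=x(\nb_0)$, and the upper guardrail is $\Xu=(1+\eps)\Xl$.

\smallskip\noindent\textbf{Algorithm Description}: Resources are handled separately, so fix $k$ and write $B^{alg}_t$ for $B^{alg}_{t,k}$. The cost of serving round $t$ at the lower guardrail, and the reserve for the later rounds, are
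\[
D_t=\sum_\theta N_{t,\theta}\Xl_{\theta,k},\qquad R_t=\sum_\theta\nb_{t,\theta}\Xl_{\theta,k}.
\]
In round $t$ the algorithm applies one of three rules.
\begin{enumerate}
\item If $B^{alg}_t<D_t$, it splits what is left equally among those present.
\item If $B^{alg}_t-(1+\eps)D_t\ge R_t$, it gives $\Xu_{\theta,k}$ to each individual of type $\theta$.
\item Otherwise it gives $\Xl_{\theta,k}$ to each individual of type $\theta$.
\end{enumerate}

\noindent\textbf{Choice of Gap}: In \cite{SJBY} the upper guardrail is described as the solution of \eqref{eq:eg} for the population $(1-\kappa L_T)\nb_0$, where $\kappa$ is an instance constant. Rescaling the variables shows that $\Xl/(1-\kappa L_T)$ solves that program, so their choice is $\eps=\kappa L_T/(1-\kappa L_T)$. The theorem below covers every $\eps$, including this one. In the corollary we take $\eps=L_T/U$, which gives $\Envy\le L_T$ with no hidden constant.

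\section{Envy and Efficiency Bound for \GH}

The guarantee holds on each sample path in $\E$, whatever the confidence terms are. Its proof does not use independence.

\begin{theorem}\label{thm:upper}
Let $C_t=\max_\theta\conf_{t,\theta}$. On the event $\E$, \GH with gap $\eps$ satisfies
\begin{gather*}
\Envy\le U\eps,\qquad \Denv\le U\max\Big\{\eps,\frac{2MC_0}T\Big\},\qquad \Dprop\le\frac{2UMC_0}T,\\
\Deff\le b\Big(M\eps+\max_{0\le t\le T}\big\{2MC_t-\eps(T-t)\big\}\Big).
\end{gather*}
\end{theorem}

\begin{proof}
On $\E$ the forecasts satisfy
\begin{equation}\label{eq:forecast}
0\le\nb_{t,\theta}-N_{>t,\theta}\le2MC_t\qquad(0\le t\le T).
\end{equation}
This is immediate for $t\ge1$. For $t=0$, use $T\le\Exp{N_\theta}\le MT$ to get $\conf_{0,\theta}\le\gamma\Exp{N_\theta}\le MC_0$.

Fix a resource $k$, and put $s_k=\sum_\theta\Xl_{\theta,k}$ and $D_{>t}=\sum_{t'>t}D_{t'}$. By \eqref{eq:clear}, $R_0=B_k=B^{alg}_1$. Since $\nb_{0,\theta}\ge T$, it follows that $s_k\le B_k/T$, and so $\sum_ks_k\le b$. Moreover,
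\[
s_k\le D_t\le Ms_k,\qquad 0\le R_t-D_{>t}\le2MC_ts_k .
\]

\noindent\textbf{Feasibility}: We claim that $B^{alg}_{t+1}\ge D_{>t}$ for all $t\ge0$. This holds at $t=0$ because $B^{alg}_1=R_0$. If it holds at $t-1$, then $B^{alg}_t\ge D_t+D_{>t}$, so rule 1 is not used in round $t$. Rule 2 leaves at least $R_t\ge D_{>t}$, and rule 3 leaves $B^{alg}_t-D_t\ge D_{>t}$. This proves the claim, and shows that only rules 2 and 3 are ever used.

\smallskip\noindent\textbf{Waste}: Let $\tau$ be the last round that uses rule 3, with $\tau=0$ if there is none. Then
\[
B^{alg}_{\tau+1}\le R_\tau+M\eps s_k .
\]
For $\tau=0$ this follows from $B^{alg}_1=R_0$. For $\tau\ge1$ the test in rule 2 failed, so $B^{alg}_{\tau+1}=B^{alg}_\tau-D_\tau<R_\tau+\eps D_\tau$. All later rounds use rule 2, and therefore
\begin{align*}
B^{alg}_{T+1}=B^{alg}_{\tau+1}-(1+\eps)D_{>\tau}
&\le M\eps s_k+(R_\tau-D_{>\tau})-\eps D_{>\tau}\\
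&\le s_k\big(M\eps+2MC_\tau-\eps(T-\tau)\big).
\end{align*}
Bound the last bracket by its maximum over $0\le\tau\le T$, which is nonnegative, and sum over $k$.

\smallskip\noindent\textbf{Envy}: Let $\underline u_\theta=u(\Xl_\theta,\theta)$, which is at most $U$ because $\sum_ks_k\le b$. Every bundle satisfies $\Xl_\theta\le X_{t,\theta}\le(1+\eps)\Xl_\theta$ coordinatewise, and $\Xl$ is envy-free. So for all $t,t',\theta,\theta'$,
\[
u(X_{t,\theta},\theta)\ge\underline u_\theta,\qquad u(X_{t',\theta'},\theta)\le(1+\eps)\underline u_\theta .
\]
This gives $\Envy\le U\eps$. Next, \eqref{eq:forecast} and $N_\theta\ge T$ give $N_\theta\le\nb_{0,\theta}\le(1+2MC_0/T)N_\theta$. Applying Lemma~\ref{lem:sens} in both directions,
\[
\underline u_\theta\le u^{opt}_\theta\le(1+2MC_0/T)\,\underline u_\theta .
\]
Hence $-U\eps\le u^{opt}_\theta-u(X_{t,\theta},\theta)\le2UMC_0/T$. This bounds $\Denv$. It also bounds $\Dprop$, since proportionality gives $u(B/N,\theta)\le u^{opt}_\theta$.
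\end{proof}

Square-root confidence terms, as used in \cite{SJBY}, now give part 3 and all four bounds of their Theorem 7.1.

\begin{corollary}\label{cor:rates}
Let $L_T\ge0$, $\delta\in(0,1)$ and $\ell=\log(2T|\Theta|/\delta)$. Run \GH with $\eps=L_T/U$ and $\conf_{t,\theta}=\rho\sqrt{2\ell(T-t+1)}$. With probability at least $1-\delta$,
\begin{gather*}
\Envy\le L_T,\qquad \Denv\le\max\big\{L_T,\,O(\sqrt{\ell/T})\big\},\qquad \Dprop\le O(\sqrt{\ell/T}),\\
\Deff\le O\big(\min\{\sqrt{\ell T},\,\ell/L_T\}+L_T\big).
\end{gather*}
\end{corollary}

\begin{proof}
For $t<T$, Hoeffding's inequality~\cite{Hoeffding} gives $\Pr(|N_{>t,\theta}-\Exp{N_{>t,\theta}}|>y)\le2e^{-y^2/(2\rho^2(T-t))}$. A union bound over these $T|\Theta|$ pairs shows that $\Pr(\E)\ge1-\delta$. Put $a=M\rho\sqrt{2\ell}$ and $j=T-t+1$. Then
\[
2MC_t-\eps(T-t)=\eps+2a\sqrt j-\eps j\le\eps+\min\big\{2a\sqrt{T+1},\ a^2/\eps\big\}.
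\]
Substitute this and $MC_0=a\sqrt{T+1}$ into Theorem~\ref{thm:upper}.
\end{proof}

The additive $L_T$ in the waste is absorbed by the minimum whenever $L_T=O(1)$. The same term occurs in \cite{SJBY}, where it is dropped under the assumption $L_T=o(1)$. This completes the proof of Informal Theorem~\ref{thm:informal}.

\medskip\noindent\textbf{Bounds in Expectation}: All four metrics are $O(T)$ on every path, so taking $\delta=T^{-2}$ gives the upper bounds in expectation, up to an additive $O(1/T)$. The lower bounds pass to expectations because $\Denv$ and $\Deff$ are nonnegative. If only the \emph{expected} envy is at most $L_T=o(1)$, Markov's inequality lets us apply Theorem~\ref{thm:tradeoff} with $8L_T$ and $\alpha=1/8$.

\medskip\noindent\textbf{Removing the Logarithms}: Blackwell's inequality~\cite{Blackwell,HRMS} says that a martingale with $Y_0=0$ and increments in $[-1,1]$ satisfies $\Pr(\exists j:Y_j\ge y+\lambda j)\le e^{-2y\lambda}$ for all $y,\lambda>0$. Put $\ell_0=\log(2|\Theta|/\delta)$ and $\lambda=\max\{\eps/(2M\rho),\,1/\sqrt T\}$, and take
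\[
\conf_{t,\theta}=\rho\Big(\lambda(T-t)+\frac{\ell_0}{2\lambda}\Big).
\]
Apply the inequality, with both signs, to each type's centered arrivals divided by $\rho$ and summed backwards from round $T$. This gives $\Pr(\E)\ge1-\delta$. Checking the two possible values of $\lambda$ shows that
\[
2MC_t-\eps(T-t)\le\frac{M\rho(\ell_0+2)}\lambda,\qquad \frac{C_0}T\le\rho\lambda\Big(1+\frac{\ell_0}2\Big).
\]
For fixed $\delta$ and $\eps=L_T/U=O(1)$, Theorem~\ref{thm:upper} now gives $\Envy\le L_T$, $\Denv=O(\max\{L_T,1/\sqrt T\})$ and $\Deff=O(\min\{\sqrt T,1/L_T\})$. These match Section~\ref{sec:lower} up to constants.

\section{Conclusion}

Both sides of the envy-efficiency tradeoff come from one comparison. Over the last $m$ rounds demand is uncertain by about $\sqrt m$, while an envy allowance of $L_T$ can shift consumption by about $L_Tm$. Lemma~\ref{lem:window} shows that every algorithm is likely to waste the difference. Theorem~\ref{thm:upper} shows that \GH wastes no more than its maximum over $m$, up to constants. We have not determined the best dependence of these constants on the instance.

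\end{document}
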